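# Lower semicontinuity for plasticity coupled with damage: all Sobolev exponents, general potentials, and weakly converging elastic strains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\int H(x,\alpha,dp)$, with $p=Eu-e$, is lower semicontinuous under weak convergence of $\alpha$ in $W^{1,1}$, weak\* convergence of $u$ in $BD$, and weak convergence of $e$ in $L^1$. Here $H\ge0$ is any lower semicontinuous integrand that is convex and one-homogeneous in $p$. This solves the problem left open by Crismale and Orlando. It yields quasistatic evolutions for perfect plasticity with damage in $W^{1,\gamma}$ for every $\gamma>1$, including $H^1$ damage in dimension three. The main tool is a truncation theorem in $BD$ with an optimal logarithmic error.

## 1. Known and new results

Let $n\ge2$, and let $\mathbb M$ be the space of symmetric $n\times n$ matrices with the Frobenius norm. We write $u_k\overset*\rightharpoonup u$ in $BD(\Omega)$ if $u_k\to u$ in $L^1$ and $Eu_k\overset*\rightharpoonup Eu$ as bounded measures.

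For $\alpha\in BV_{\rm loc}(\Omega;\mathbb R^d)$, let $\tilde\alpha(x)$ be the limit as $r\to0$ of the averages of $\alpha$ on $B_r(x)$, and $0$ if there is no limit. For Sobolev functions, $\tilde\alpha$ agrees $\mathcal H^{n-1}$-a.e. with the quasicontinuous representative.

If $H\geq 0$ is positively one-homogeneous in its last variable, with $H(x,s,0)=0$, and $\mu$ is a vector measure, we write
$$\int_A H(x,\tilde\alpha,d\mu):=\int_A H\Big(x,\tilde\alpha(x),\frac{d\mu}{d|\mu|}(x)\Big)\,d|\mu|(x).$$
We call such an $H$ a *Reshetnyak integrand* if it takes values in $[0,+\infty]$, is jointly lower semicontinuous, and is convex in the last variable.

### Previous results

Let $\alpha_k\rightharpoonup\alpha$ in $W^{1,\gamma}$, $u_k\overset*\rightharpoonup u$ in $BD$, and $p_k=Eu_k-e_k$. Lower semicontinuity of $\int H(x,\tilde\alpha_k,dp_k)$ was known in the first three cases below.

| | Exponent | Integrand | Elastic strains |
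|---|---|---|---|
| Crismale [C] | $\gamma>n$ | continuous $H(s,\xi)$, convex in $\xi$ | only $p_k\overset*\rightharpoonup p$ is needed |
| Crismale–Orlando [CO1] | $\gamma=n$ | $V(s)H(\xi)$, $H$ convex | weak convergence in $L^2$ |
| Crismale–Orlando [CO2], the source | $\gamma>1$ | $V(s)$ times the Frobenius or a Schatten norm | **strong** convergence in $L^2$ |
| **This paper** | $\gamma\ge1$ | every Reshetnyak integrand | **weak** convergence in $L^1$ |

The case of weakly converging $e_k$ is stated as open in [CO2, §3], where it is identified as the obstacle to the existence of evolutions. The later work on these models that I know, such as [CR], assumes enough regularity to make the damage continuous. I know of no improvement of [CO2] for $\gamma<n$. This account of the later literature is from memory, as I could not search it.

### New results

**Theorem 1.** Let $\Omega\subset\mathbb R^n$ be open, let $l\geq 0$, and let $H$ be a Reshetnyak integrand on $\Omega\times\mathbb R^d\times(\mathbb M\times\mathbb R^l)$. Let $u_k\overset*\rightharpoonup u$ in $BD(\Omega)$ and $g_k\rightharpoonup g$ in $L^1(\Omega;\mathbb R^l)$. Put $\mu_k=(Eu_k,g_k\mathcal L^n)$ and $\mu=(Eu,g\mathcal L^n)$.

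**(i)** If $\alpha_k\rightharpoonup\alpha$ weakly in $W^{1,1}_{\rm loc}(\Omega;\mathbb R^d)$, then
$$\int_\Omega H(x,\tilde\alpha,d\mu)\le\liminf_{k\to\infty}\int_\Omega H(x,\tilde\alpha_k,d\mu_k).\tag{1}$$

**(ii)** More generally, suppose that $\alpha_k\in BV_{\rm loc}(\Omega;\mathbb R^d)$, $\alpha_k\to\alpha$ in $L^1_{\rm loc}$, and $|D\alpha_k|$ converges locally weakly\* to a Radon measure $\vartheta$. Then (1) holds with the left integral restricted to $\Omega\setminus\Sigma$, where
$$\Sigma=\Big\{x\in\Omega:\limsup_{r\to0}r^{1-n}\vartheta(B_r(x))>0\Big\}.$$

The main theorem of [CO2] is the case $l=0$, $H=V(s)|\xi|$ of (i), with weak convergence in $W^{1,\gamma}$ for some $\gamma>1$.

For the plasticity version, let $\Omega$ be bounded and Lipschitz with outer normal $\nu_\Omega$, and let $\Gamma\subset\partial\Omega$ be relatively open. Given $u$, $e$, and a boundary datum $w$, the plastic strain is
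$$p=Eu-e\ \text{ in }\Omega,\qquad p=(w-u)\odot\nu_\Omega\,\mathcal H^{n-1}\ \text{ on }\Gamma.\tag{2}$$
On $\Gamma$, $\tilde\alpha$ denotes the trace of $\alpha$.

**Corollary 2.** Let $H$ be a Reshetnyak integrand on $(\Omega\cup\Gamma)\times\mathbb R^d\times\mathbb M$, and let $1\le\gamma<\infty$. Suppose that $\alpha_k\rightharpoonup\alpha$ in $W^{1,\gamma}(\Omega;\mathbb R^d)$, $u_k\overset*\rightharpoonup u$ in $BD(\Omega)$, $e_k\rightharpoonup e$ in $L^1(\Omega;\mathbb M)$, and $w_k\rightharpoonup w$ in $W^{1,1}(\Omega;\mathbb R^n)$. Then the corresponding measures (2) satisfy
$$\int_{\Omega\cup\Gamma}H(x,\tilde\alpha,dp)\le\liminf_{k\to\infty}\int_{\Omega\cup\Gamma}H(x,\tilde\alpha_k,dp_k).$$

For continuous integrands without the variable $g$, we obtain a necessary and sufficient condition. Recall that a continuous $H_0:\mathbb M\to\mathbb R$ is *symmetric-quasiconvex* if $H_0(A)\le\int_{(0,1)^n}H_0(A+E\psi)\,dy$ for all $A\in\mathbb M$ and $\psi\in C_c^\infty((0,1)^n;\mathbb R^n)$.

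**Theorem 3.** Let $\Omega$ be open, and let $H:\Omega\times\mathbb R^d\times\mathbb M\to[0,\infty)$ be continuous and positively one-homogeneous in the last variable. The functional $\int_\Omega H(x,\tilde\alpha,dEu)$ is sequentially lower semicontinuous under weak $W^{1,1}_{\rm loc}$ convergence of $\alpha$ and weak\* $BD$ convergence of $u$ if and only if every $H(x,s,\cdot)$ is symmetric-quasiconvex.

The proofs rest on a truncation theorem, stated in terms of the Hausdorff content
$$\mathfrak h(S)=\inf\Big\{\sum_i r_i^{n-1}:S\subset\bigcup_iB_{r_i}(x_i)\Big\}.$$

**Theorem 4.** There are $\delta_0\in(0,1)$ and $C_0$, depending only on $n$, with the following property. Let $0<\delta\le\delta_0$ and $u\in BD(B_{2r})$, and let $S\subset B_r$ be a Borel set with $\mathfrak h(S)<\delta r^{n-1}$. Then there are an open set $G\supset S$ and $v\in BD(B_r)$ such that
$$\mathfrak h(G)\le\sqrt\delta\,r^{n-1},\qquad |G|\le\sqrt\delta\,|B_r|,$$
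$v=u$ a.e. in $B_r\setminus G$, $|Ev-Eu|(B_r\setminus G)=0$, and
$$|Ev|(G\cap B_r)+\frac1r\|v-u\|_{L^1(B_r)}\le\frac{C_0}{\log(1/\delta)}|Eu|(B_{2r}).\tag{3}$$
Consequently, for every $\varphi\in C_c^1(B_r)$,
$$\Big|\int_G\varphi\,dEu\Big|\le\frac{C_0}{\log(1/\delta)}\,r\|\nabla\varphi\|_\infty\,|Eu|(B_{2r}).\tag{4}$$

The set $S$ may carry most of the mass of $Eu$. Estimate (4) says that this mass almost cancels on a suitable enlargement $G$. We take for $S$ the set where $\alpha_k$ is far from a given value, and then discard $G$. Because $G$ has small volume, equi-integrability of the elastic strains is enough to do this.

Section 5 shows that the hypotheses and the logarithm are sharp. Section 6 proves the existence of quasistatic evolutions for every $\gamma>1$ (**Theorem 9**), previously known for $\gamma\ge n$ [C, CO1].

**Credit for methods.** Lemma 5 is a variant of the Korn–Poincaré inequality of Chambolle, Conti and Francfort [CCF], and uses their idea of working on lines that miss a small set. Modifying a function on a Whitney cover follows the Lipschitz truncation of Acerbi and Fusco. Related constructions for functions with small jump sets appear in [CCI, CCS]. We also use De Giorgi's device of selecting a good layer, Gustin's boxing argument, and the Fonseca–Müller blow-up method.

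## 2. Standard facts

Balls are open. In Sections 2–4, $C$ denotes constants depending only on the dimensions. A *rigid motion* is an affine map with skew-symmetric gradient.

The content $\mathfrak h$ is countably subadditive and vanishes on $\mathcal H^{n-1}$-null sets. Since $\sum r_i^n\le(\sum r_i^{n-1})^{n/(n-1)}$,
$$|S|\le|B_1|\,\mathfrak h(S)^{n/(n-1)}.\tag{5}$$

Besides the Vitali $5r$-covering lemma, Besicovitch differentiation, and basic $BV$ theory [AFP], we use the following.

**(F1) Slicing** [ACD, §3]. Let $u\in BD(\Omega)$ and $|\xi|=1$, and put $A_z^\xi=\{t:z+t\xi\in A\}$. For a.e. $z\in\xi^\perp$, the function $u_z^\xi(t)=u(z+t\xi)\cdot\xi$ is in $BV(\Omega_z^\xi)$. For Borel $A\subset\Omega$,
$$\int_{\xi^\perp}|Du_z^\xi|(A_z^\xi)\,dz=|Eu\,\xi\cdot\xi|(A)\le|Eu|(A).$$
Moreover, $|Eu|$ vanishes on $\mathcal H^{n-1}$-null sets.

**(F2) Korn–Poincaré inequality** [T]. For $u\in BD(B_r)$ there is a rigid motion $a$ with $\|u-a\|_{L^1(B_r)}\le Cr|Eu|(B_r)$. On bounded Lipschitz sets, $BD$ embeds compactly in $L^1$.

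**(F3) Fine properties** [AFP, §3.7]. If $\beta\in BV_{\rm loc}$, then $\mathcal H^{n-1}$-a.e. point is a Lebesgue point or an approximate jump point of $\beta$. At a jump point the averages converge to $(\beta^++\beta^-)/2$.

**(F4) Densities** [EG, §2.4.3]. If $f\in L^1_{\rm loc}$, then $r^{1-n}\int_{B_r(x)}|f|\to0$ for $\mathcal H^{n-1}$-a.e. $x$.

**(F5) A special case of Rindler's theorem** [R]. Let $H_0:\mathbb M\to[0,\infty)$ be continuous, positively one-homogeneous and symmetric-quasiconvex, and let $0\le\varphi\in C_c(B_1)$. Then $v\mapsto\int\varphi\,H_0(dEv)$ is sequentially weakly\* lower semicontinuous on $BD(B_1)$. We use this only for Theorem 3.

**(F6) Affine maps.** If $b$ is affine, $B$ is a ball, and $A\subset B$ satisfies $|A|\ge\kappa|B|$, then
$$\sup_B|b|\le \frac{C(n,\kappa)}{|B|}\int_A|b|.$$
Indeed, a scalar affine function with $\sup_B|b|=1$ satisfies $|\{|b|\le t\}\cap B|\le Ct|B|$.

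## 3. Proof of the truncation theorem

We first approximate $u$ by a rigid motion without using the strain on $S$.

**Lemma 5.** There is $\eta=\eta(n)\in(0,1)$ with the following property. Let $B$ be a ball of radius $r$, let $u\in BD(B)$, and let $S$ be a Borel set with $\mathfrak h(S\cap B)\le\eta r^{n-1}$. Then there are a rigid motion $a$ and a set $W\subset B$ with $|W|\le4^{-n-1}|B|$ such that
$$|u-a|\le Cr^{1-n}|Eu|(B\setminus S)\quad\text{a.e. in }B\setminus W,\tag{6}$$
$$\|u-a\|_{L^1(B)}\le Cr|Eu|(B).\tag{7}$$

*Proof.* By scaling, assume $B=B_1(0)$. Fix a Borel representative of $u$, and put
$$m=|Eu|(B\setminus S),\qquad \theta=2m/\eta,$$
$$\mathcal N=\{(x,y)\in B\times B:|(u(x)-u(y))\cdot(x-y)|>\theta\}.$$
Until $\eta$ is fixed, constants are independent of it.

*Step 1: $\mathcal L^{2n}(\mathcal N)\le C\eta$.* Cover $S\cap B$ by balls with $\sum r_i^{n-1}\le2\eta$. For a unit vector $\xi$, let $P_\xi$ be the projection of their union onto $\xi^\perp$. Then $\mathcal H^{n-1}(P_\xi)\le C\eta$. Lines over $\xi^\perp\setminus P_\xi$ miss $S\cap B$, so (F1) gives
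$$\int_{\xi^\perp\setminus P_\xi}|Du_z^\xi|(B_z^\xi)\,dz\le m.$$
Hence $|Du_z^\xi|(B_z^\xi)\le\theta/2$ for all $z$ outside a set of measure at most $C\eta$. This also holds when $m=0$.

For these $z$, the essential oscillation of $u_z^\xi$ is at most $\theta/2$. By Fubini's theorem, for every $t\in(0,2)$,
$$|\{x:(x,x+t\xi)\in\mathcal N\}|\le C\eta.$$
Integration in polar coordinates proves the claim.

*Step 2: choice of a simplex.* Fix small balls $D_0,\dots,D_n\subset B$, depending only on $n$, around the vertices of a nondegenerate simplex. Take them so small that, for all $y_i\in D_i$, the matrix with columns $f_i=y_i-y_0$, $1\le i\le n$, has an inverse of norm at most $C$.

Choose the $y_i\in D_i$ independently and uniformly, and put
$$W=\bigcup_{i=0}^n\{x:(x,y_i)\in\mathcal N\}.$$
By Step 1, the expectation of $|W|$ is at most $C\eta$. The probability that $(y_i,y_j)\in\mathcal N$ for some $i\ne j$ is also at most $C\eta$. We can therefore fix $\eta=\eta(n)$ so small that some choice satisfies $|W|\le4^{-n-1}|B|$ and $(y_i,y_j)\notin\mathcal N$ for all $i\neq j$.

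*Step 3: the rigid motion.* Define a matrix $A$ by $Af_i=u(y_i)-u(y_0)$, and let $A^s$ be its symmetric part. Then
$$|A^sf_i\cdot f_i|\le\theta,\qquad |A^s(f_i-f_j)\cdot(f_i-f_j)|\le\theta.$$
Polarization gives $|A^s|\le C\theta$. So the rigid motion $a(x)=u(y_0)+(A-A^s)(x-y_0)$ satisfies $|u(y_i)-a(y_i)|\le C\theta$ for every $i$.

Let $x\in B\setminus W$. Since $(a(x)-a(y_i))\cdot(x-y_i)=0$, we get
$$|(u(x)-a(x))\cdot(x-y_i)|\le C\theta,\qquad i=0,\dots,n.$$
Taking differences gives $|(u(x)-a(x))\cdot f_i|\le C\theta$ for $i=1,\dots,n$. This proves (6).

Finally, let $a'$ be the rigid motion from (F2). By (F6) and (6),
$$\int_B|a-a'|\le C\int_{B\setminus W}\big(|a-u|+|u-a'|\big)\le C|Eu|(B),$$
and (7) follows. ∎

Next we enlarge $S$ so that, seen from outside the enlargement, it is small at every scale.

**Lemma 6.** Let $0<\kappa<1$ and $\mathfrak h(S)<\delta<\infty$. There is an open set $G\supset S$ with $\mathfrak h(G)<10^{n-1}\delta/\kappa$ such that
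$$\mathfrak h(S\cap B_t(z))\le\kappa t^{n-1}\qquad\text{for all }z\notin G,\ t>0.$$

*Proof.* Cover $S$ by balls $B_{r_i}(x_i)$ with $\sum r_i^{n-1}<\delta$. Let $\pi$ be the sum of the point masses of weight $r_i^{n-1}$ at $x_i$. Let $G$ be the union of all balls $B_t(x)$ such that
$$\pi(B_t(x))>\kappa(t/2)^{n-1}.$$
These balls have bounded radii, so the covering lemma gives the bound on $\mathfrak h(G)$. Each $B_{2r_i}(x_i)$ is one of them, so $S\subset G$.

Suppose that $z\notin G$ and that $B_{r_i}(x_i)$ meets $B_t(z)$. Then $2r_i\le|z-x_i|<t+r_i$. Thus $r_i<t$ and $x_i\in B_{2t}(z)$. It follows that
$$\mathfrak h(S\cap B_t(z))\le\pi(B_{2t}(z))\le\kappa t^{n-1}.\qquad∎$$

**Lemma 7.** There is $K=K(n)\ge2$ with the following property. Let $u\in BD(\mathbb R^n)$, and let $S$ be a Borel set with $\mathfrak h(S)<\delta<\infty$. Then there are an open set $G\supset S$ with $\mathfrak h(G)<K\delta$ and $v\in BD(\mathbb R^n)$ such that $v=u$ a.e. outside $G$, $|Ev-Eu|(\mathbb R^n\setminus G)=0$, and
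$$|Ev|(G)\le K|Eu|(G\setminus S),\qquad \|v-u\|_{L^1}\le K\delta^{1/(n-1)}|Eu|(G).\tag{8}$$

*Proof.* Take $G$ from Lemma 6 with $\kappa=5^{1-n}\eta$. By (5), $G$ has finite measure. If it is empty, take $v=u$.

*Whitney cover.* The covering lemma gives balls $B^i=B_{r_i}(x_i)$, with $r_i=\frac14\operatorname{dist}(x_i,\mathbb R^n\setminus G)$, such that the balls $\frac14B^i$ cover $G$ and the balls $\frac1{20}B^i$ are disjoint. If $B^i$ meets $B^j$, then $r_i\le\frac53r_j$. Hence each $B^i$ meets at most $C$ others. Choose $\psi_i\in C_c^\infty(\frac12B^i)$ with
$$\psi_i\ge0,\qquad \sum_i\psi_i=1\text{ in }G,\qquad|\nabla\psi_i|\le C/r_i.$$
By (5), $r_i\le C\delta^{1/(n-1)}$.

Each $B^i$ lies in a ball $B_{5r_i}(z_i)$ with $z_i\notin G$. Therefore $\mathfrak h(S\cap B^i)\le\eta r_i^{n-1}$. Let $a_i$ and $W_i$ be given by Lemma 5 on $B^i$, and define
$$v=u+\sum_i\psi_i(a_i-u).$$

*Convergence of the series.* By (7) and the product rule,
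$$\|\psi_i(a_i-u)\|_{L^1}\le Cr_i|Eu|(B^i),\qquad |E(\psi_i(a_i-u))|(\mathbb R^n)\le C|Eu|(B^i).$$
By bounded overlap, the series converges absolutely in the norm of $BD(\mathbb R^n)$, and the second estimate in (8) holds. Every term is supported in $G$, so $v=u$ a.e. outside $G$. The strains converge in total variation, so $|Ev-Eu|(\mathbb R^n\setminus G)=0$. In particular, no strain is created on $\partial G$.

*The strain in $G$.* Put $m_i=|Eu|(B^i\setminus S)$, and write $j\sim i$ if $\frac12B^i$ meets $\frac12B^j$. In that case $B^i\cap B^j$ contains a ball $B'$ of radius $\frac14\max(r_i,r_j)$, and $|W_i\cup W_j|\le\frac12|B'|$. Using (6) on $B'\setminus(W_i\cup W_j)$, and then (F6), we obtain
$$\sup_{B^i}|a_i-a_j|\le Cr_i^{1-n}(m_i+m_j).$$
In $G$ we have $v=\sum_j\psi_ja_j$, a locally finite sum. Since $Ea_j=0$ and $\sum_j\nabla\psi_j=0$,
$$Ev=\sum_{j\sim i}(a_j-a_i)\odot\nabla\psi_j\qquad\text{in }\tfrac12B^i.$$
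Thus $|Ev|(\frac12B^i)\le C\sum_{j\sim i}(m_i+m_j)$. Summing over $i$ gives
$$|Ev|(G)\le C\sum_im_i\le C|Eu|(G\setminus S).\qquad∎$$

The first estimate in (8) involves only the layer $G\setminus S$. We now build many disjoint layers and select one with little strain.

**Proof of Theorem 4.** By scaling, assume $r=1$. Subtract from $u$ the rigid motion $a$ given by (F2) on $B_2$, and multiply by a cutoff function equal to $1$ on $B_1$. This gives $\bar u\in BD(\mathbb R^n)$ with
$$\bar u=u-a\text{ in }B_1,\qquad m:=|E\bar u|(\mathbb R^n)\le C|Eu|(B_2).$$
Put $\delta_0=K^{-2}$ and $N=\lfloor\log(1/\delta)/(2\log K)\rfloor\ge1$.

Starting from $S_0=S$, apply Lemma 7 to the pair $(\bar u,S_{j-1})$ for $j=1,\dots,N$. We obtain open sets $S_j\supset S_{j-1}$ and functions $v_j$, with $\mathfrak h(S_j)<K^j\delta\le\sqrt\delta$. The layers $S_j\setminus S_{j-1}$ are disjoint, so for some $j$,
$$|E\bar u|(S_j\setminus S_{j-1})\le m/N.$$
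Take $G=S_j$ and $v=(v_j+a)|_{B_1}$. By (8), the left side of (3) is at most
$$Km\big(N^{-1}+\delta^{1/(2n-2)}\big)\le\frac{Cm}{\log(1/\delta)}.$$
The bound on $|G|$ follows from (5).

Finally, $E(u-v)$ is concentrated on $G$, so
$$\int_G\varphi\,dEu=\int_G\varphi\,dEv-\int_{B_1}(u-v)\odot\nabla\varphi\,dx.$$
Since $\|\varphi\|_\infty\le\|\nabla\varphi\|_\infty$, estimate (4) follows from (3). ∎

## 4. Lower semicontinuity

We need the following classical capacitary estimate.

**Lemma 8.** If $\beta\in BV(B_{2r};\mathbb R^d)$ and $\rho>0$, then
$$\mathfrak h\big(\{x\in B_r:|\tilde\beta(x)|>\rho\}\big)\le\frac C\rho\Big(|D\beta|(B_{2r})+\frac1r\int_{B_{2r}}|\beta|\Big).$$

*Proof.* Let $f=\chi|\beta|$, where $\chi\in C_c^\infty(B_{2r};[0,1])$ equals $1$ on $B_r$ and $|\nabla\chi|\le2/r$. Then $|Df|(\mathbb R^n)$ is at most $C$ times the expression in parentheses. By the coarea formula, there is $t\in(0,\rho)$ such that the bounded set $A=\{f>t\}$ has perimeter $P(A)\le|Df|(\mathbb R^n)/\rho$.

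By (F3), $A$ has lower density at least $1/2$ at $\mathcal H^{n-1}$-a.e. $x\in B_r$ with $|\tilde\beta(x)|>\rho$. For each such $x$, continuity in the radius gives $r_x$ with $|A\cap B_{r_x}(x)|=\frac14|B_{r_x}(x)|$. These radii are bounded. The relative isoperimetric inequality gives $r_x^{n-1}\le CP(A;B_{r_x}(x))$, and the covering lemma concludes the proof. ∎

### Proof of Theorem 1

Part (i) follows from (ii). Indeed, take a subsequence realizing the lower limit. By the Dunford–Pettis theorem, a further subsequence of $|\nabla\alpha_k|$ converges weakly in $L^1_{\rm loc}$. Then $\mathcal H^{n-1}(\Sigma)=0$ by (F4), and $|\mu|(\Sigma)=0$ by (F1). We now prove (ii).

**Step 1: choice of a point.** We may assume that the lower limit is a finite limit. By the Dunford–Pettis and de la Vallée Poussin theorems, there is a continuous function $\Phi:[0,\infty)\to[0,\infty)$ with
$$\Phi(t)\ge t,\qquad \lim_{t\to\infty}\Phi(t)/t=\infty,\qquad\sup_k\int_\Omega\Phi(|g_k|)<\infty.$$
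Define
$$\lambda_k(A)=\int_AH(x,\tilde\alpha_k,d\mu_k),\qquad \Lambda_k=|Eu_k|+\big(1+\Phi(|g_k|)\big)\mathcal L^n.$$
Note that $\Lambda_k\ge|\mu_k|$. Along a subsequence, $\lambda_k\overset*\rightharpoonup\lambda$ and $\Lambda_k\overset*\rightharpoonup\Lambda$ locally in $\Omega$. We have $\lambda(\Omega)\le\lim_k\lambda_k(\Omega)$, $\Lambda\ge\mathcal L^n$, and $\Lambda\geq|\mu|$.

For $|\mu|$-a.e. $x_0\in\Omega\setminus\Sigma$, writing $B_r=B_r(x_0)$, the following hold.

**(a)** The quotients of $\lambda(B_r)$, $\mu(B_r)$ and $\Lambda(B_r)$ by $|\mu|(B_r)$ have finite limits as $r\to0$. The first two limits are $\ell_0=\frac{d\lambda}{d|\mu|}(x_0)$ and $\zeta_0=\frac{d\mu}{d|\mu|}(x_0)$. Also, $x_0$ is a Lebesgue point of $\frac{d\mu}{d|\mu|}$ with respect to $|\mu|$.

**(b)** With $s_0=\tilde\alpha(x_0)$, we have $r^{-n}\int_{B_r}|\alpha-s_0|\to0$.

Property (a) is Besicovitch's theorem. For (b), the averages of $\alpha$ converge $|\mu|$-a.e., by (F1) and (F3). The mean oscillation of $\alpha$ on $B_r$ tends to zero by the Poincaré inequality, because $|D\alpha|\le\vartheta$ and $x_0\notin\Sigma$.

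Fix such a point. Since $\lambda\ge\frac{d\lambda}{d|\mu|}|\mu|$, it suffices to show that
$$\ell_0\ge H(x_0,s_0,\zeta_0).\tag{9}$$

Fix a radial, radially nonincreasing function $\varphi\in C_c^\infty(B_1(0);[0,1])$ with $\varphi=1$ on $B_{1/2}(0)$ and $|\nabla\varphi|\le3$. Put
$$\varphi_r(x)=\varphi\Big(\frac{x-x_0}r\Big),\qquad m(r)=\int\varphi_r\,d|\mu|.$$
The superlevel sets of $\varphi_r$ are balls centred at $x_0$. So (a) and the layer-cake formula give
$$\frac1{m(r)}\int\varphi_r\,d\lambda\to\ell_0,\qquad\frac1{m(r)}\int\varphi_r\,d\mu\to\zeta_0.\tag{10}$$

By (a) and $\Lambda\ge\mathcal L^n$, there is $c>0$ with $|\mu|(B_r)\ge cr^n$ for small $r$. This forces
$$\liminf_{r\to0}\frac{|\mu|(B_{4r})}{|\mu|(B_{r/2})}\le8^n,$$
since otherwise iteration would give $|\mu|(B_{8^{-j}r_0})=o(8^{-jn})$ for some $r_0>0$. Using (a) again, we find $M<\infty$ and $r_j\to0$ such that
$$\Lambda(B_{4r_j})\le M\,m(r_j).\tag{11}$$

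**Step 2: removing the set where $\alpha_k$ is far from $s_0$.** Let $\tau\in(0,1)$ and $\rho>0$. Choose $R$ such that $t\le R+\tau\Phi(t)$ for all $t\geq0$. Then choose $\delta\le\delta_0$ such that
$$3C_0/\log(1/\delta)\le\tau,\qquad R\sqrt\delta\le\tau.$$
Let $S_{k,r}=\{x\in B_r:|\tilde\alpha_k(x)-s_0|>\rho\}$. Lemma 8 gives
$$\limsup_{k\to\infty}\frac{\mathfrak h(S_{k,r})}{r^{n-1}}\le\frac C\rho\Big(\frac{\vartheta(B_{4r})}{r^{n-1}}+\frac1{r^n}\int_{B_{2r}}|\alpha-s_0|\Big).$$
The right side tends to zero with $r$. Hence, for every sufficiently small $r$ and all $k\ge k(r)$, Theorem 4 applies to $u_k$ and $S_{k,r}$. It gives a set $G=G_{k,r}$ and a function $v_{k,r}$. We have
$$|\tilde\alpha_k-s_0|\le\rho\quad\text{in }B_r\setminus G.\tag{12}$$
By (4), $|\int_G\varphi_r\,dEu_k|\le\tau\Lambda_k(B_{2r})$. Moreover,
$$\int_{G\cap B_r}|g_k|\le R\sqrt\delta\,|B_r|+\tau\int_{B_r}\Phi(|g_k|)\le\tau\Lambda_k(B_r).$$
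Together these give
$$\Big|\int_G\varphi_r\,d\mu_k\Big|\le2\tau\Lambda_k(B_{2r}).\tag{13}$$

**Step 3: convexity.** Let $L$ be a vector such that $L\cdot\zeta\le H(x_0,s_0,\zeta)$ for all $\zeta$, and let $\tau\in(0,1)$. By lower semicontinuity and compactness of the unit sphere, there is $\rho>0$ such that
$$H(x,s,\zeta)\ge L\cdot\zeta-\tau|\zeta|\qquad\text{whenever }|x-x_0|\le\rho,\ |s-s_0|\le\rho.$$
Apply Step 2 with these $\tau$ and $\rho$, and with $r<\rho$ small. Using $H\ge0$, (12) and (13), we obtain
$$\begin{aligned}\int\varphi_r\,d\lambda_k&\ge L\cdot\int_{B_r\setminus G}\varphi_r\,d\mu_k-\tau|\mu_k|(B_r)\\&\ge L\cdot\int\varphi_r\,d\mu_k-\tau(1+2|L|)\Lambda_k(B_{2r}).\end{aligned}$$
Letting $k\to\infty$ gives
$$\int\varphi_r\,d\lambda\ge L\cdot\int\varphi_r\,d\mu-\tau(1+2|L|)\Lambda(B_{4r}).$$
Take $r=r_j$, divide by $m(r_j)$, and use (10) and (11). The result is
$$\ell_0\ge L\cdot\zeta_0-\tau(1+2|L|)M.$$
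Since $M$ does not depend on $\tau$, we get $\ell_0\ge L\cdot\zeta_0$. The lower semicontinuous sublinear function $H(x_0,s_0,\cdot)$ is the supremum of its linear minorants, so (9) follows. ∎

### Proof of Corollary 2

Extend $\alpha_k,\alpha,w_k,w$ by a bounded linear extension operator $W^{1,1}(\Omega)\to W^{1,1}(\mathbb R^n)$ whose values are supported in a fixed ball. Weak convergence is preserved. The precise representatives of the extensions agree with the traces $\mathcal H^{n-1}$-a.e. on $\partial\Omega$.

Extend $u_k$ by $w_k$, and $e_k$ by $Ew_k$, outside $\Omega$. Do the same for $u$ and $e$. Consider the open set
$$\Omega'=\mathbb R^n\setminus(\partial\Omega\setminus\Gamma).$$
By the trace theorem in $BD$ [T, B], the strain of the extended $u_k$ on $\partial\Omega$ is $(w_k-u_k)\odot\nu_\Omega\,\mathcal H^{n-1}$, and its mass is bounded in $k$. Thus $u_k\overset*\rightharpoonup u$ in $BD(\Omega')$, $e_k\rightharpoonup e$ in $L^1(\Omega';\mathbb M)$, and
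$$p_k=Eu_k-e_k,\qquad p=Eu-e\qquad\text{in }\Omega',\tag{14}$$
where $p_k$ and $p$ are extended by zero.

For $x\notin\overline\Omega$, set $H(x,s,0)=0$ and $H(x,s,\xi)=+\infty$ for $\xi\ne0$. This extension is lower semicontinuous because $\Omega\cup\Gamma$ is closed in $\Omega'$. Now apply Theorem 1(i) on $\Omega'$ with $g_k=e_k$ and the integrand $(x,s,\xi,\xi')\mapsto H(x,s,\xi-\xi')$. ∎

### Proof of Theorem 3

*Necessity.* This is Morrey's classical argument. Take $\alpha_k\equiv s$, and take $u\in C_c^\infty(\Omega;\mathbb R^n)$ equal to $Ax$ on a small cube $Q$. Perturb $u$ in $Q$ by finer and finer periodic rescalings of a test function $\psi$. Lower semicontinuity gives
$$\int_QH(x,s,A)\,dx\le\int_Q\int_{(0,1)^n}H(x,s,A+E\psi(y))\,dy\,dx.$$
Divide by $|Q|$ and shrink $Q$ to a point.

*Sufficiency.* The reduction to (9) and Step 2 did not use convexity. We repeat them with $l=0$ and put $H_0=H(x_0,s_0,\cdot)$.

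Given $\tau\in(0,1)$, choose $\rho$ such that $H(x,s,\xi)\ge H_0(\xi)-\tau|\xi|$ whenever $|x-x_0|\le\rho$ and $|s-s_0|\le\rho$. By (3) and (12), for small $r$ and large $k$ the function $v=v_{k,r}$ satisfies
$$\int\varphi_r\,H_0(dEv)\le\int\varphi_r\,d\lambda_k+\tau\Big(1+\max_{|\xi|=1}H_0(\xi)\Big)\Lambda_k(B_{2r}),$$
$$\|v-u_k\|_{L^1(B_r)}\le\tau r\Lambda_k(B_{2r}),\qquad |Ev|(B_r)\le2\Lambda_k(B_{2r}).$$
Take $\tau_i\to0$. For each $i$, choose a sufficiently small radius $t_i<1/i$ from the sequence in (11), and then a sufficiently large $k$. With $m_i=m(t_i)$, we obtain $v_i\in BD(B_{t_i})$ such that
$$\limsup_i\frac1{m_i}\int\varphi_{t_i}H_0(dEv_i)\le\ell_0,\qquad\frac{\|v_i-u\|_{L^1(B_{t_i})}}{t_im_i}\to0,\qquad\sup_i\frac{|Ev_i|(B_{t_i})}{m_i}<\infty.\tag{15}$$

On the unit ball define
$$z_i(y)=\frac{t_i^{n-1}}{m_i}v_i(x_0+t_iy),\qquad \pi_i(A)=\frac{|Eu|(x_0+t_iA)}{m_i}.$$
Then $Ez_i(A)=Ev_i(x_0+t_iA)/m_i$, and the $\pi_i$ have mass at most $M$. By (F2), after subtracting rigid motions and passing to a subsequence, $z_i\overset*\rightharpoonup z$ in $BD$ and $\pi_i\overset*\rightharpoonup\pi$, with $\int\varphi\,d\pi=1$.

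By the Lebesgue point property in (a), the measures $A\mapsto Eu(x_0+t_iA)/m_i$ converge weakly\* to $\zeta_0\pi$. The second relation in (15) then gives $Ez=\zeta_0\pi$. By (F5),
$$H_0(\zeta_0)=\int\varphi\,H_0(dEz)\le\liminf_i\int\varphi\,H_0(dEz_i)\le\ell_0.$$
This is (9). ∎

## 5. Sharpness

In the first two examples, $H(s,\xi)=|s||\xi|$ and $\Gamma=\emptyset$.

**Weak $W^{1,1}$ convergence of $\alpha_k$ cannot be replaced by $L^1$ convergence and a $W^{1,1}$ bound.** On $(-1,1)^n$, take
$$u_k=u=(0,\mathbf 1_{\{x_1>0\}},0,\dots,0),\qquad\alpha_k=\min\{1,k|x_1|\}.$$
Then $\alpha_k\to1$ in $L^1$, and $\alpha_k$ is bounded in $W^{1,1}$. The right side of (1) is zero and the left side is positive. Here $\Sigma=\{x_1=0\}$, so all the energy on the set excluded in Theorem 1(ii) is lost.

**For $\gamma\le n$, weak $L^1$ convergence of $e_k$ cannot be replaced by weak\* convergence as measures.** Divide $\Omega=(0,1)^n$ into $k^n$ equal cubes. Points have zero $\gamma$-capacity, so there are Lipschitz functions $\alpha_k\to1$ in $W^{1,\gamma}$ that vanish on a union $D_k$ of equal small balls around the centres of these cubes. Fix $A\in\mathbb M\setminus\{0\}$, and put
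$$u_k=0,\qquad p_k=-e_k=A\mathbf 1_{D_k}/|D_k|.$$
Then $p_k\overset*\rightharpoonup A\mathcal L^n$, but $\int H(\alpha_k,dp_k)=0<|A|$.

**The logarithm in Theorem 4 is optimal.** For small $t$, take
$$r=1,\qquad u(x)=\frac{x}{\max\{|x|,t\}^n},\qquad S=B_t,\qquad\delta=2t^{n-1}.$$
Then $|Eu|(B_2)\le C\log(1/\delta)$ and $\operatorname{div}u=nt^{-n}\mathbf 1_S$. With $\varphi$ as in Section 4, every Borel set $G\supset S$ satisfies
$$\operatorname{tr}\int_G\varphi\,dEu=n|B_1|.$$
So the factor in (4), and hence in (3), cannot be $o(1/\log(1/\delta))$.

## 6. Quasistatic evolutions for every $\gamma>1$

We consider the basic coupled model of [C, CO1], driven by a boundary displacement. The time-discretization argument follows [DDM, C]. The new ingredient is Corollary 2.

Let $\Omega$ be bounded, connected and Lipschitz, let $\Gamma\subset\partial\Omega$ be nonempty and relatively open, and let $1<\gamma<\infty$. Let $\mathbb M_D\subset\mathbb M$ be the trace-free matrices. We assume:

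- $\mathbb C(s)$, $s\in[0,1]$, is a continuous family of symmetric positive definite operators on $\mathbb M$, nondecreasing in $s$ as quadratic forms;
- $F:[0,1]\to\mathbb R$ is continuous;
- $H:[0,1]\times\mathbb M_D\to[0,\infty)$ is continuous, nondecreasing in $s$, convex and positively one-homogeneous in $\xi$, and $H(s,\xi)\ge c|\xi|$ for some $c>0$.

Put $X=W^{1,\gamma}(\Omega;[0,1])$. For $w\in H^1(\Omega;\mathbb R^n)$, let $\mathcal A(w)$ be the set of triples $(u,e,p)$ satisfying (2), with $u\in BD(\Omega)$, $e\in L^2(\Omega;\mathbb M)$, and $p$ trace-free. Define
$$\mathcal E(\alpha,e)=\int_\Omega\Big(\tfrac12\mathbb C(\alpha)e:e+F(\alpha)+|\nabla\alpha|^\gamma\Big)dx,\qquad\mathcal D(\alpha,p)=\int_{\Omega\cup\Gamma}H(\tilde\alpha,dp).$$
A state $(\alpha,u,e,p)\in X\times\mathcal A(w)$ is *stable for $w$* if
$$\mathcal E(\alpha,e)\le\mathcal E(\beta,e+\hat e)+\mathcal D(\beta,\hat p)$$
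for all $\beta\in X$ with $\beta\le\alpha$ and all $(\hat u,\hat e,\hat p)\in\mathcal A(0)$. The dissipation of an evolution on $[0,t]$ is
$$\mathcal V(t)=\sup_{0=s_0<\dots<s_N=t}\ \sum_{j=1}^N\mathcal D\big(\alpha(s_j),p(s_j)-p(s_{j-1})\big).$$

**Theorem 9.** Let $w\in W^{1,1}(0,T;H^1(\Omega;\mathbb R^n))$. Every state that is stable for $w(0)$ is the initial value of an evolution $(\alpha,u,e,p)(t)$, $t\in[0,T]$, such that:

1. $\alpha$ is nonincreasing in time, and $p$ has bounded variation in time.
2. For every $t$, the state at time $t$ is stable for $w(t)$.
3. The stress $\sigma=\mathbb C(\alpha)e$ belongs to $L^\infty(0,T;L^2)$, and for every $t$,
$$\mathcal E(\alpha(t),e(t))+\mathcal V(t)=\mathcal E(\alpha(0),e(0))+\int_0^t\langle\sigma,E\dot w\rangle_{L^2}\,ds.\tag{16}$$

*Proof.* We regard plastic strains as measures on the set $\Omega'$ in (14). The standard inequality $\|u\|_{L^1(\Omega)}\le C(|Eu|(\Omega)+\|u\|_{L^1(\Gamma)})$ [T] gives
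$$\|u\|_{BD}\le C\big(\|w\|_{H^1}+\|e\|_{L^2}+|p|(\Omega\cup\Gamma)\big)\quad\text{on }\mathcal A(w).\tag{17}$$
By (14), admissibility is preserved under weak limits. Corollary 2 applies to $\mathcal D$, after composing $H$ with the projections onto $[0,1]$ and $\mathbb M_D$.

We also use an elementary fact. If uniformly bounded, nonnegative symmetric tensor fields $\mathbb B_k$ converge in measure to $\mathbb B$, and $e_k\rightharpoonup e$ in $L^2$, then
$$\mathbb B_ke_k\rightharpoonup\mathbb Be,\qquad\int\mathbb Be:e\le\liminf_k\int\mathbb B_ke_k:e_k.\tag{18}$$
In particular, $\mathcal E$ is sequentially weakly lower semicontinuous.

**Step 1: limits of stable states.** Let $(\alpha_k,u_k,e_k,p_k)$ be stable for $w_k$. Suppose that $w_k\to w$ in $H^1$, $\alpha_k\rightharpoonup\alpha$ in $W^{1,\gamma}$, $p_k\overset*\rightharpoonup p$, and $e_k$ is bounded in $L^2$. We claim that exactly one pair $(u,e)$ makes $(\alpha,u,e,p)$ stable for $w$, and that $u_k\overset*\rightharpoonup u$ and $e_k\rightharpoonup e$.

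By (17), a subsequence of $(u_k,e_k)$ converges to some $(u,e)$ with $(u,e,p)\in\mathcal A(w)$. Given $\beta\le\alpha$ in $X$ and $(\hat u,\hat e,\hat p)\in\mathcal A(0)$, test stability with $\beta_k=\min\{\beta,\alpha_k\}$. We have $\mathcal D(\beta_k,\hat p)\le\mathcal D(\beta,\hat p)$ and
$$|\nabla\alpha_k|^\gamma-|\nabla\beta_k|^\gamma=|\nabla\max\{\alpha_k,\beta\}|^\gamma-|\nabla\beta|^\gamma.$$
Therefore
$$\begin{aligned}&\int_\Omega\Big(\tfrac12(\mathbb C(\alpha_k)-\mathbb C(\beta_k))e_k:e_k+F(\alpha_k)-F(\beta_k)+|\nabla\max\{\alpha_k,\beta\}|^\gamma\Big)\\&\qquad\le\int_\Omega\Big(|\nabla\beta|^\gamma+\mathbb C(\beta_k)(e_k+\tfrac12\hat e):\hat e\Big)+\mathcal D(\beta,\hat p).\end{aligned}$$
Here $\beta_k\to\beta$ in measure, $\max\{\alpha_k,\beta\}\rightharpoonup\alpha$ in $W^{1,\gamma}$, and $\mathbb C(\alpha_k)-\mathbb C(\beta_k)\ge0$. Passing to the limit with (18) shows that $(\alpha,u,e,p)$ is stable.

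Stability with $\beta=\alpha$ and $\hat p=0$ says that $e$ minimizes a strictly convex functional on an affine set determined by $p$ and $w$. So $e$ is unique, and $u$ is unique by (17). Hence the whole sequence converges.

**Step 2: time discretization.** Fix $k$, and put $t^i=iT/k$. Starting from the initial state, choose $(\alpha^i,u^i,e^i,p^i)$ to minimize
$$\mathcal E(\alpha,e)+\mathcal D(\alpha,p-p^{i-1})$$
over $\alpha\in X$ with $\alpha\le\alpha^{i-1}$ and $(u,e,p)\in\mathcal A(w(t^i))$. A minimizer exists by coercivity, (17), (18), and Corollary 2. It is stable, because for $\beta\le\alpha^i$,
$$\mathcal D(\beta,p^i+\hat p-p^{i-1})\le\mathcal D(\beta,\hat p)+\mathcal D(\alpha^i,p^i-p^{i-1}).$$

Let $[t]_k$ be the largest grid point not exceeding $t$. Let $\alpha_k(t),u_k(t),e_k(t),p_k(t),\sigma_k(t)$ be the discrete quantities at $[t]_k$. Compare the $i$-th minimizer with
$$(\alpha^{i-1},\,u^{i-1}+\Delta^i,\,e^{i-1}+E\Delta^i,\,p^{i-1}),\qquad\Delta^i=w(t^i)-w(t^{i-1}).$$
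Summing over $i$ gives
$$\mathcal E(\alpha_k(t),e_k(t))+\sum_{0<t^i\le t}\mathcal D(\alpha^i,p^i-p^{i-1})\le\mathcal E(\alpha^0,e^0)+\int_0^{[t]_k}\langle\sigma_k,E\dot w\rangle\,ds+\varepsilon_k,\tag{19}$$
where $\varepsilon_k=C\sum_i\|E\Delta^i\|_{L^2}^2\to0$.

The right side of (19) grows at most linearly in $\sup_t\|e_k(t)\|_{L^2}$. Hence $\|e_k(t)\|_{L^2}$, $\|\alpha_k(t)\|_{W^{1,\gamma}}$, and the variation of $p_k$ in time are uniformly bounded. By monotonicity, the variation of $\alpha_k$ in $L^1$ is at most $|\Omega|$.

Helly's theorem for measure-valued maps [DDM, Appendix] gives a subsequence such that $\alpha_k(t)\rightharpoonup\alpha(t)$ in $W^{1,\gamma}$ and $p_k(t)\overset*\rightharpoonup p(t)$ for every $t$. The limits satisfy property 1. Step 1 gives the convergence of $u_k(t)$ and $e_k(t)$, together with property 2. By (18), $\sigma_k(t)\rightharpoonup\sigma(t)$ for every $t$. In particular, $\sigma$ is bounded and measurable.

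**Step 3: the inequality "$\le$" in (16).** For any partition $(s_j)$ of $[0,t]$, subadditivity and monotonicity of $\mathcal D$ give
$$\sum_j\mathcal D\big(\alpha_k(s_j),p_k(s_j)-p_k(s_{j-1})\big)\le\sum_{0<t^i\le t}\mathcal D(\alpha^i,p^i-p^{i-1}).$$
The increments $e_k(s_j)-e_k(s_{j-1})$ converge weakly in $L^2$, so Corollary 2 applies to each term on the left. Pass to the limit in (19), using dominated convergence on the right, and then take the supremum over partitions.

**Step 4: the inequality "$\ge$" in (16).** Take a partition $(s_j)$ of $[0,t]$, and put $\Delta_j=w(s_j)-w(s_{j-1})$. Test stability at $s_{j-1}$ against the state
$$(\alpha(s_j),\,u(s_j)-\Delta_j,\,e(s_j)-E\Delta_j,\,p(s_j)).$$
Summing over $j$ yields
$$\mathcal E(\alpha(t),e(t))+\mathcal V(t)\ge\mathcal E(\alpha(0),e(0))+\sum_j\int_{s_{j-1}}^{s_j}\langle\sigma(s_j),E\dot w(s)\rangle\,ds-C\sum_j\|E\Delta_j\|_{L^2}^2.$$
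The maps $\alpha$ and $p$ have bounded variation in $L^1$ and in the space of measures, respectively. They are therefore continuous outside a countable set of times. By Step 1 and (18), $\sigma$ is weakly continuous at every time outside that set. As the mesh tends to zero, the last sum vanishes, and dominated convergence gives the required inequality. ∎
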